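# Maximal CP Violating Asymmetry in Stop Decay into Bottom and Chargino

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex MSSM parameters make stops and antistops decay into bottom and chargino at different rates. The one-loop asymmetry $\delta^{CP}$ is known to reach 25%. It grows as the stops approach degeneracy, where the loop expansion fails. We sum the stop mixing to all orders in the pole approximation and determine exactly which combinations of $\delta^{CP}$ and branching ratio $BR$ can occur in QCD pair production. In particular, $|\delta^{CP}|\le 1/\sqrt2$ and $|\delta^{CP}|\,BR\le 1/4$. For $n$ mixing squarks we prove $|\delta^{CP}|\le\cos(\pi/2n)$ and $|\delta^{CP}|\,BR\le (n-1)/2n$, and show that both constants are optimal. At leading order the MSSM approaches the two-stop limits at the gluino threshold. We give an example with $|\delta^{CP}|=51\%$ and $BR=23\%$.

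## 1 Introduction

Soft supersymmetry breaking brings in CP phases that the Standard Model lacks. They are of interest for baryogenesis and can be looked for in rate asymmetries.

Frank and Eberl [1] computed the asymmetry $\delta^{CP}$ of $\tilde t\to b\tilde\chi^+$ at one loop and traced it to the gluino loop in the stop selfenergy. They observed that a large asymmetry comes with a small branching ratio, and based their event estimate on $\delta^{CP}=0.1$ and $BR=0.2$. The extended study [2] reaches 25%; related one-loop work is found in [3, 4]. The selfenergy term has a pole at $m_{\tilde t_1}=m_{\tilde t_2}$, so these calculations cannot tell how large the effect may become.

Near degeneracy the mixing must be resummed [5]. Choi and Drees [6] found asymmetries of 20% from stau oscillations. Kittel and Pilaftsis [7] found values of order one for stop pairs at fixed invariant masses, with both decay channels specified. Large values are also familiar from resonant leptogenesis [8], and about 0.7 was recently obtained numerically in a two-state hidden sector model [9].

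We are not aware of an optimal limit on the integrated asymmetry that holds for arbitrary couplings, channels and number of states. Here we derive such limits, Eqs. (12), (20) and (21), and apply them to the stops.

## 2 Decay Rate Asymmetry $\delta^{CP}$

Consider $n$ squarks with equal conserved charges and masses close to $m$. For the stops, $n=2$. Summing the selfenergy insertions gives the propagator matrix $G(E)/2m$, with

$$G(E)=\Big(E-M+\tfrac i2\Gamma\Big)^{-1},\quad E=\frac{p^2-m^2}{2m},\quad M=\frac{\mathcal M^2_{\tilde q}-m^2}{2m},\quad \Gamma=\sum_f\Gamma_f .\tag{1}$$

Here $\mathcal M^2_{\tilde q}$ is the renormalized mass matrix. The partial width matrix $\Gamma_f$ is a Gram matrix of decay amplitudes, so $\Gamma_f\ge0$. We assume that every state decays, i.e. all eigenvalues of $A=-iM-\Gamma/2$ have negative real part.

We work in the following approximation.

1. $M$, $\Gamma_f$ and the production amplitude are constant across the resonance region.
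2. The decay vertices have no absorptive parts, so the antisquarks are described by $M^T$ and $\Gamma_f^T$. Above the gluino threshold, the selfenergy alone was found to give the full one-loop asymmetry within 5% [2].
3. The pairs are produced through gluons, with an amplitude proportional to the unit matrix.

No expansion in the ratio of widths to mass splittings is made.

The probability that the squark decays into $f$ and the antisquark into $\bar h$ is (cf. Eq. (4.2) of [7])

$$\frac1n\int\frac{dE\,dE'}{(2\pi)^2}\,\mathrm{Tr}\big[\Gamma_f\,G(E)G(E')\,\Gamma_h\,G(E')^\dagger G(E)^\dagger\big].$$

Since $G(E)=-i\int_0^\infty e^{iEt}e^{At}dt$, Parseval's identity turns the energy integrals into time integrals. From $A+A^\dagger=-\Gamma$ we have

$$\int_0^\infty e^{At}\,\Gamma\,e^{A^\dagger t}dt=\int_0^\infty e^{A^\dagger t}\,\Gamma\,e^{At}dt=1 .\tag{2}$$

We use this to sum over the decays of the partner. The probabilities $P^+$ for squark $\to f$ and $P^-$ for antisquark $\to\bar f$ become

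$$P^\pm=\mathrm{Tr}\,\Gamma_fX^\pm,\qquad X^+=\frac1n\int_0^\infty e^{At}e^{A^\dagger t}dt,\qquad X^-=\frac1n\int_0^\infty e^{A^\dagger t}e^{At}dt .\tag{3}$$

The matrices $X^\pm$ are the unique solutions of

$$\tfrac12\{\Gamma,X^\pm\}\pm i[M,X^\pm]=1/n .\tag{4}$$

The asymmetry and the branching ratio are

$$\delta^{CP}=\frac{P^+-P^-}{P^++P^-},\qquad BR=\frac{P^++P^-}2 .\tag{5}$$

They include all $n$ states, as they must when the resonances overlap. Our limits concern these inclusive quantities and do not restrict asymmetries in selected invariant mass bins.

## 3 CP Violating Contributions

For two stops we expand in Pauli matrices, as in [7]:

$$\Gamma=\gamma(1+\mathbf y\cdot\boldsymbol\sigma),\qquad M=M_0+\tfrac\gamma2\,\mathbf x\cdot\boldsymbol\sigma,\qquad \Gamma_f=\gamma(a_0+\mathbf a\cdot\boldsymbol\sigma).$$

Then $y=|\mathbf y|\le1$ and $x=|\mathbf x|=\Delta m/\gamma$, where $\Delta m$ is the splitting of the eigenvalues of $M$.

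For $X^\pm=c_0+\mathbf c\cdot\boldsymbol\sigma$, Eq. (4) reads $\gamma(c_0+\mathbf y\cdot\mathbf c)=\frac12$ and $\mathbf c+c_0\mathbf y=\pm\,\mathbf x\times\mathbf c$. The solution is

$$X^\pm=\frac{1+x^2-\big[\mathbf y+(\mathbf x\cdot\mathbf y)\mathbf x\pm\mathbf x\times\mathbf y\big]\cdot\boldsymbol\sigma}{2\gamma D},\qquad D=1+x^2-y^2-(\mathbf x\cdot\mathbf y)^2 .\tag{6}$$

It gives

$$\delta^{CP}BR=\frac{\mathbf a\cdot(\mathbf y\times\mathbf x)}D,\qquad BR=\frac{a_0(1+x^2)-\mathbf a\cdot\mathbf y-(\mathbf a\cdot\mathbf x)(\mathbf x\cdot\mathbf y)}D .\tag{7}$$

We take the MSSM couplings from [2] and neglect the bottom mass and Yukawa coupling. In the basis $(\tilde t_L,\tilde t_R)$ we have $M_{LR}=m_ta_t/2m$ with $a_t=A_t^*-\mu\cot\beta$, and

$$\Gamma_{t\tilde g}=\gamma_g\begin{pmatrix}1&y_ge^{-i\varphi_{\tilde g}}\\ y_ge^{i\varphi_{\tilde g}}&1\end{pmatrix},\qquad \Gamma_{b\tilde\chi_1^+}=\frac{(m^2-m^2_{\tilde\chi_1^+})^2}{16\pi m^3}\,B^*B^T,\quad B=\begin{pmatrix}-gV_{11}\\ h_tV_{12}\end{pmatrix}.\tag{8}$$

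With $\Delta_g=m^2-m_t^2-m_{\tilde g}^2$, the gluino parameters are

$$y_g=\frac{2m_tm_{\tilde g}}{\Delta_g}=\sqrt{1-v^2},\qquad \gamma_g=\frac{2\alpha_s}3\,\frac{v\,\Delta_g^2}{m^3},$$

where $v$ is the relative velocity of the top and the gluino.

As a check, let $x\gg1$ and use the mass basis. With $BR_i=(\Gamma_f)_{ii}/\Gamma_{ii}$, Eq. (7) becomes

$$BR\simeq\frac12\sum_iBR_i,\qquad \delta^{CP}BR\simeq\frac12\sum_i\delta_i\,BR_i,\qquad \delta_i=\frac{\mathrm{Im}\big[(\Gamma_f)_{ij}\Gamma_{ji}\big]}{(\Gamma_f)_{ii}\,(m_{\tilde t_i}-m_{\tilde t_j})},\tag{9}$$

where $j\neq i$. The gluino part of $\delta_i$ is the one-loop selfenergy result, Eq. (18) of [2]. For separated stops, (5) is therefore the weighted mean of the asymmetries studied in [1, 2].

## 4 Upper Limits for Two Stops

**Arbitrary couplings.** Let $y<1$; the case $y=1$ follows by continuity. We write $P^\pm=\mathrm{Tr}\,F\rho^\pm$ with

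$$F=\Gamma^{-1/2}\Gamma_f\Gamma^{-1/2},\qquad \rho^\pm=\Gamma^{1/2}X^\pm\Gamma^{1/2}.$$

The only constraint on the channel is $0\le F\le1$. We choose axes such that $\mathbf y=(0,0,y)$ and $\mathbf x=(x_1,0,x_3)$. Then (6) gives $\rho^\pm=\frac12[1+(\mathbf s\pm\mathbf s')\cdot\boldsymbol\sigma]$ with the orthogonal vectors

$$\mathbf s=\frac{yx_1}D\big(-x_3\sqrt{1-y^2},\,0,\,x_1\big),\qquad \mathbf s'=\frac{yx_1}D\big(0,\,\sqrt{1-y^2},\,0\big).$$

Define $w=1-(1-y^2)/D\in[0,1)$. Since $wD=x_1^2+(1-y^2)x_3^2$, we have

$$|\mathbf s|^2\le y^2w^2,\qquad |\mathbf s'|^2\le y^2w(1-w),\tag{10}$$

with equality for $x_3=0$.

Put $\Sigma=P^++P^--1$ and $\Delta P=P^+-P^-$, and fix $k\in[0,1/\sqrt2]$. The quantity $|\Delta P|+k|\Sigma|$ is convex in $F$, so it is largest when $F$ is a projector. For $F=0$ or $1$ it equals $k$, and $k\le1/(2\sqrt{1-k^2})$. For $F=\frac12(1+\mathbf e\cdot\boldsymbol\sigma)$ with $|\mathbf e|=1$ we have $\Sigma=\mathbf e\cdot\mathbf s$ and $\Delta P=\mathbf e\cdot\mathbf s'$, so

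$$|\Delta P|+k|\Sigma|\le\sqrt{|\mathbf s'|^2+k^2|\mathbf s|^2}\le y\sqrt{w-(1-k^2)w^2}\le\frac1{2\sqrt{1-k^2}} .\tag{11}$$

The outer inequality thus holds for every channel. Given $BR$, we define $\tau\in[0,1]$ by $|\Sigma|=\frac12\tau(1+\tau^2)$ and take $k=\tau/\sqrt{1+\tau^2}$. The result is

$$\boxed{\,|\delta^{CP}|\,BR\le\tfrac14(1-\tau^2)\sqrt{1+\tau^2},\qquad \tau(1+\tau^2)=2\,|2BR-1| .\,}\tag{12}$$

Taking instead $k=0$ and $k=1/\sqrt2$ in (11) gives $|\delta^{CP}|BR\le1/4$ and $|\delta^{CP}|\le1/\sqrt2$.

Conversely, for $\tau<1$ choose $x_3=0$, $w=(1+\tau^2)/2$, and $\mathbf e$ along $\pm\mathbf s'\pm k\mathbf s$. Then

$$(|\Sigma|,|\Delta P|)=\tfrac y2\Big(\tau(1+\tau^2),\;(1-\tau^2)\sqrt{1+\tau^2}\Big),$$

which is $y$ times a boundary point of (12). As $y<1$ is arbitrary, every asymmetry below the limit occurs.

Eq. (12) is therefore the exact form of the conflict between $\delta^{CP}$ and $BR$ noticed in [1]. The conflict is mild: the limit on $|\delta^{CP}|$ is 71% for $BR\to0$, 67% at $BR=0.17$, 61% at $BR=0.34$ and 50% at $BR=0.5$. The last value matches the maximum familiar from two-state resonant leptogenesis.

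**MSSM couplings.** The chargino matrix in (8) has rank one. Let $\parallel$ denote the stop state that couples to $b\tilde\chi^+_1$ and $\perp$ the orthogonal state. We now choose axes with $\mathbf a=(0,0,a_0)$ and $\mathbf y=(y_1,0,y_3)$. Eq. (7) becomes

$$\delta^{CP}=\frac{y_1x_2}{1-y_3+x_2^2+\big[x_1^2-y_1x_1x_3+(1-y_3)x_3^2\big]} .\tag{13}$$

The bracket is non-negative because $y_1^2\le1-y_3^2\le2(1-y_3)$. The optimal mass matrix thus has $x_1=x_3=0$ and $x_2^2=1-y_3$. At this point

$$\Delta m=\sqrt{\gamma\,\Gamma_{\perp\perp}},\qquad |\delta^{CP}|=\frac{|\Gamma_{\parallel\perp}|}{2\Delta m},\qquad BR=\frac{\Gamma_{\perp\perp}\,\mathrm{Tr}\,\Gamma_f}{(\Delta m)^2+\det\Gamma} .\tag{14}$$

For a pure wino, with $\Gamma_{LR}$ due to the gluino alone, we have $|\Gamma_{\parallel\perp}|=\gamma_gy_g$ and $\Delta m>\gamma_g$. Hence $|\delta^{CP}|<y_g/2$. This is 0.29 for the reference spectrum of [2] ($m\simeq670$ GeV, $m_{\tilde g}=412$ GeV), close to the 25% found there.

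A mixed chargino does better. Suppose that only $t\tilde g$ and $b\tilde\chi_1^+$ are open, and let $\phi$ be the angle between the Pauli vectors of the two matrices (8). With $\zeta=1-y_g\cos\phi$ we have $\Gamma_{\perp\perp}=\gamma_g\zeta$ and $|\Gamma_{\parallel\perp}|^2=\gamma_g^2(2\zeta-\zeta^2-v^2)$. The asymmetry (14) is largest at $\zeta=v$, where

$$|\delta^{CP}|=\sqrt{\frac{1-v}2\;\frac{\gamma_g}\gamma} .\tag{15}$$

In the configurations that fill the region (12), both $\Gamma_f$ and $\Gamma-\Gamma_f$ have rank one. Up to scale and choice of basis, such a pair is fixed by $\phi$ and the ratio of the traces. For $v\to0$ the matrix $\Gamma_{t\tilde g}/\gamma_g$ has rank one. The chargino mass then sets the ratio, $V_{12}/V_{11}$ and $\varphi_{\tilde g}$ set $\phi$, and $M_{\tilde Q}^2-M_{\tilde U}^2$ and $A_t$ set $\mathbf x$. In this formal threshold limit, the couplings (8) cover the whole region (12).

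## 5 Upper Limits for $n$ Squarks

With flavour mixing, up to six up-type squarks can take part. For a vector $\psi$ define

$$T^+(\psi)=\int_0^\infty\|e^{A^\dagger t}\psi\|^2dt,\qquad T^-(\psi)=\int_0^\infty\|e^{At}\psi\|^2dt .$$

If $\Gamma_f=\sum_\alpha\psi_\alpha\psi_\alpha^\dagger$, then (3) gives $nP^\pm=\sum_\alpha T^\pm(\psi_\alpha)$. We shall prove that, for every $\psi$,

$$T^-\ge\sin^2\!\Big(\frac\pi{4n}\Big)\,(T^++T^-).\tag{16}$$

The three steps borrow, in turn, the minimal storage function of passive systems [10], Clark's family of rank-one perturbations [11], and the bracketing of spectral bands of periodic operators [12]. We derive what we need from each.

**Step 1: reduction to $\Gamma$ of rank one.** By continuity we may assume that $\Gamma>0$ and that $\psi$ is cyclic for both $A$ and $A^\dagger$, since such pairs $(A,\psi)$ are dense.

Let $R(s)=(s-A)^{-1}$ and $q(s)=\det(s-A)$. At $s=i\omega$, the function $|q|^2\,\psi^\dagger R^\dagger\Gamma R\,\psi$ is a strictly positive polynomial in $\omega$ of degree $2n-2$. It therefore equals $|p(i\omega)|^2$ for a polynomial $p$ of degree $n-1$ whose zeros all have $\mathrm{Re}\,s<0$.

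The map $c^\dagger\mapsto q\,c^\dagger R\psi$ into polynomials of degree below $n$ is injective by cyclicity, and hence onto. So there is a vector $c$ with $c^\dagger R\psi=p/q$. The leading coefficient of $p$ is $c^\dagger\psi\ne0$. Define

$$K=\int_0^\infty e^{A^\dagger t}cc^\dagger e^{At}dt,\qquad\text{so that}\qquad A^\dagger K+KA=-cc^\dagger .$$

This matrix has three properties.

(a) $K\psi=\psi$. On the imaginary axis, $R+R^\dagger=R^\dagger\Gamma R$ and $KR+R^\dagger K=R^\dagger cc^\dagger R$. Hence $\psi^\dagger(1-K)R(s)\psi$ has zero real part there. It is analytic for $\mathrm{Re}\,s\ge0$ and vanishes at infinity, so it vanishes identically. Cyclicity gives $(1-K)\psi=0$.

(b) $K>0$. If $K\xi=0$, then $c^\dagger e^{At}\xi=0$ for all $t$, so $Ke^{At}\xi=0$. By (a), $\psi^\dagger e^{At}\xi=0$. Since $\psi$ is cyclic for $A^\dagger$, we get $\xi=0$.

(c) $K\le1$. The matrix $A_0=A-\psi c^\dagger A/(c^\dagger\psi)$ maps the subspace $c^\perp$ into itself. An eigenvector in $c^\perp$ with eigenvalue $s$ and $\mathrm{Re}\,s\ge0$ would be proportional to $R(s)\psi$. This would imply $p(s)=0$, which is excluded. So $\xi(t)=e^{A_0t}\xi\to0$ for every $\xi\in c^\perp$. Using (a) and $c^\dagger\xi(t)=0$,

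$$\frac d{dt}\,\xi(t)^\dagger(1-K)\,\xi(t)=-\xi(t)^\dagger\,\Gamma\,\xi(t)\le0 .$$

It follows that $\xi^\dagger(1-K)\xi\ge0$ on $c^\perp$. By (a), this extends to $c^\perp+\mathbb C\psi=\mathbb C^n$.

Now set $A_1=K^{1/2}AK^{-1/2}$ and $\eta=K^{-1/2}c$. Then $A_1+A_1^\dagger=-\eta\eta^\dagger$, and

$$e^{A_1t}\psi=K^{1/2}e^{At}\psi,\qquad e^{A_1^\dagger t}\psi=K^{-1/2}e^{A^\dagger t}\psi .$$

Replacing $A$ by $A_1$ can only lower $T^-$ and raise $T^+$. It suffices to prove (16) for $\Gamma=\eta\eta^\dagger$.

**Step 2: singular values without gaps.** Let $A=-iM-\frac12\eta\eta^\dagger$. No eigenvector of $M$ is orthogonal to $\eta$, because such a state would not decay. The same then holds for $M_\kappa=M+\kappa\eta\eta^\dagger$ with any real $\kappa$. Hence each $M_\kappa$ has simple spectrum, and $\eta$ is cyclic for $M$, $A$ and $A^\dagger$. We use an eigenbasis of $M$ in which $\eta$ is real, so that $A^T=A$.

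By cyclicity there are a polynomial $Z_-$ in $A$ and a polynomial $Z_+$ in $A^\dagger$ with $Z_\pm\eta=\psi$. Since $e^{At}\psi=Z_-e^{At}\eta$ and $e^{A^\dagger t}\psi=Z_+e^{A^\dagger t}\eta$, Eq. (2) gives

$$T^\pm=\mathrm{Tr}\,Z_\pm Z_\pm^\dagger .\tag{17}$$

Both matrices are symmetric, so $[\eta\eta^T,Z_\pm]=\eta\psi^T-\psi\eta^T\equiv C$. The relations $[A,Z_-]=[A^\dagger,Z_+]=0$ then give $[M_\kappa,Z_\pm]=(\kappa\mp\frac i2)C$. Therefore

$$N(z)=Z_+-zZ_-,\qquad z=\frac{\kappa-i/2}{\kappa+i/2},$$

commutes with $M_\kappa$ and is diagonal in its orthonormal eigenbasis. As $\kappa$ varies, $z$ covers the unit circle except for $z=1$.

Let $M_\kappa\xi=E\xi$ with $\xi$ real. Then $\xi^TG(E)^{-1}=(\kappa+\frac i2)(\xi^T\eta)\,\eta^T$. The corresponding eigenvalue of $N(z)$ is

$$\frac{\xi^TN(z)\eta}{\xi^T\eta}=(1-z)\frac{\xi^T\psi}{\xi^T\eta}=i\,\eta^TG(E)\,\psi\equiv\nu(E).$$

Every real $E$ is an eigenvalue of some $M_\kappa$, except for the finitely many zeros of $\eta^T(E-M)^{-1}\eta$. The function $|\nu(E)|$ is continuous and vanishes at infinity. Taking closures, we conclude that *the singular values of $N(z)$, $|z|=1$, together fill exactly the interval $[0,\max|\nu|]$.*

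**Step 3: adding up the bands.** We use two standard facts on the ordered eigenvalues of Hermitian matrices $Y,Y'$ [13]:

- If $Y\le Y'$, then $\lambda_k(Y)\le\lambda_k(Y')$ (Weyl).
- $\sum_k[\lambda_k(Y)-\lambda_k(Y')]^2\le\mathrm{Tr}(Y-Y')^2$ (Hoffman–Wielandt).

Define the $2n\times2n$ matrices

$$J=\begin{pmatrix}0&Z_+\\ Z_+^\dagger&0\end{pmatrix},\quad J_z=\begin{pmatrix}0&zZ_-\\ \bar zZ_-^\dagger&0\end{pmatrix},\quad W=\begin{pmatrix}(Z_-Z_-^\dagger)^{1/2}&0\\0&(Z_-^\dagger Z_-)^{1/2}\end{pmatrix}.$$

The upper $n$ eigenvalues of $J-J_z$ are the singular values $s_1(z)\le\dots\le s_n(z)$ of $N(z)$. Let $u_1\le\dots\le u_n$ and $l_1\le\dots\le l_n$ be the upper $n$ eigenvalues of $J+W$ and $J-W$.

Since $J_z^2=W^2$, we have $-W\le J_z\le W$, so $l_k\le s_k(z)\le u_k$ for all $z$. The singular values reach zero and leave no gap, which forces

$$l_1\le0,\qquad l_{k+1}\le u_k .\tag{18}$$

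Conjugation with $\mathrm{diag}(1,-1)$ turns $J+W$ into $-(J-W)$. The lower $n$ eigenvalues are therefore $-l_k$ for $J+W$ and $-u_k$ for $J-W$. In particular, $-l_k\le u_k$.

Put $d_k=(u_k+l_k)/2\ge0$ and $r_k=(u_k-l_k)/2\ge0$. We evaluate $\mathrm{Tr}(J+W)^2$ with (17), and apply the Hoffman–Wielandt inequality to $J\pm W$. This gives

$$|d|^2+|r|^2=T^++T^-,\qquad |r|^2\le T^- .$$

By (18), $d_1\le r_1$ and $d_{k+1}\le d_k+r_k+r_{k+1}$. Thus

$$0\le d_k\le(Lr)_k\equiv r_k+2\sum_{j<k}r_j .$$

It remains to bound $|Lr|$. Let $S_k=2\sum_{j\le k}r_j$ for $0\le k\le n$, and extend by $S_{2n-k}=S_k$. Then $S_0=S_{2n}=0$, $r_k=(S_k-S_{k-1})/2$ and $(Lr)_k=(S_k+S_{k-1})/2$. Hence

$$|Lr|^2+|r|^2=\frac12\sum_{k=1}^{2n-1}S_k^2,\qquad |r|^2=\frac18\sum_{k=1}^{2n}(S_k-S_{k-1})^2 .$$

For such sequences, the discrete Wirtinger inequality [14] states that $\sum(S_k-S_{k-1})^2\ge4\sin^2(\pi/4n)\sum S_k^2$, with equality for $S_k=\sin(\pi k/2n)$. Therefore

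$$T^++T^-\le|Lr|^2+|r|^2\le\frac{|r|^2}{\sin^2(\pi/4n)}\le\frac{T^-}{\sin^2(\pi/4n)},\tag{19}$$

which proves (16). The middle inequality expresses $\|L\|=\cot(\pi/4n)$, a norm computed by Davies and Simon for a resolvent estimate [15].

Summing (16) over the $\psi_\alpha$ gives $\delta^{CP}\le1-2\sin^2(\pi/4n)$. The replacement $M\to-M$ exchanges $P^+$ and $P^-$, so

$$\boxed{\,|\delta^{CP}|\le\cos\frac\pi{2n}.\,}\tag{20}$$

For $n=2$ this agrees with the independent calculation of Section 4.

**Optimality of (20).** Let $\lambda_k=\epsilon^k$ with $0<\epsilon<1$. Choose a basis with $e_j^\dagger e_k=1/(\lambda_j+\lambda_k)$. Such a basis exists because this is the Gram matrix of the functions $e^{-\lambda_kt}$ on $t>0$. Define $A$ by $Ae_k=-\lambda_ke_k$. Then $e_j^\dagger\Gamma e_k=1$, so $\Gamma\ge0$.

For real vectors $r$ and $d$, put $\psi_r=\sum_kr_k\lambda_ke_k$ and likewise $\psi_d$. As $\epsilon\to0$,

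$$T^-(\psi_r)=\sum_{j,k}\frac{r_jr_k\lambda_j\lambda_k}{(\lambda_j+\lambda_k)^2}\to\frac{|r|^2}4,$$

$$\int_0^\infty(e^{A^\dagger t}\psi_r)^\dagger e^{At}\psi_d\,dt=\frac12\sum_{j,k}\frac{r_jd_k\lambda_j}{\lambda_j+\lambda_k}\to\frac{d\cdot Lr}4 .$$

With $d=Lr$, the Cauchy–Schwarz inequality gives $\liminf T^+(\psi_r)\ge|Lr|^2/4$. For the $r$ that saturates the Wirtinger inequality, $T^+/T^-$ thus tends to $\cot^2(\pi/4n)$.

Finally, add to $\Gamma$ a channel $\Gamma_f=\epsilon'\psi_r\psi_r^\dagger$. Letting first $\epsilon'\to0$ and then $\epsilon\to0$ gives $\delta^{CP}\to\cos(\pi/2n)$.

**The product $\delta^{CP}BR$.** Define

$$Q^+=\int_0^\infty e^{A^\dagger t}\Gamma_fe^{At}dt,\qquad Q^-=\int_0^\infty e^{At}\Gamma_fe^{A^\dagger t}dt ,$$

so that $\mathrm{Tr}\,Q^\pm=nP^\pm$. By (2), $0\le Q^\pm\le1$ and $\mathrm{Tr}\,\Gamma Q^+=\mathrm{Tr}\,\Gamma Q^-=\mathrm{Tr}\,\Gamma_f$.

The eigenvalues of $Q^+-Q^-$ therefore lie in $[-1,1]$, and they can be neither all positive nor all negative. Their sum has modulus at most $n-1$, i.e.

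$$\boxed{\,|\delta^{CP}|\,BR\le\frac{n-1}{2n}.\,}\tag{21}$$

This constant is also optimal. Take a decaying system $A'$ of $n-1$ states with $A'+A'^\dagger=-\eta\eta^\dagger$, such as the one constructed above, and set

$$A=\begin{pmatrix}A'&0\\-\sqrt\Lambda\,\eta^\dagger&-\Lambda\end{pmatrix},\qquad \Gamma_f=\mathrm{diag}(0,\dots,0,\Lambda).$$

Then $\Gamma-\Gamma_f$ is the outer product of $(\eta,\sqrt\Lambda)$ with itself, so it is non-negative. From (3), $nP^-=\frac12$ and

$$nP^+=\frac12+\int\frac{d\omega}{2\pi}\,\frac{\Lambda^2}{\Lambda^2+\omega^2}\,\big\|\eta^\dagger(i\omega-A')^{-1}\big\|^2 .$$

For $\Lambda\to\infty$ the integral tends to $n-1$, by monotone convergence and (2).

Optimality here refers to general mass and width matrices. For $n>2$ we do not claim that MSSM couplings reach the limits.

## 6 Numerical Results

We evaluate the closed expressions (8) and (14) at two points. Both have $m=3$ TeV, $m_t=173$ GeV, $\alpha_s=0.08$, $g^2=0.40$, $h_t^2=0.70$ and a heavy bino. The gaugino masses and $\mu$ are real and positive, so $\varphi_{A_t}$ is the only CP phase. The optimum (14) then has $M_{LL}=M_{RR}$ and an imaginary $a_t$ with $|a_t|=m\,\Delta m/m_t$.

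Point A has a pure wino and heavy higgsinos. The decay $\tilde t_L\to t\tilde\chi_1^0$, with coupling $g/\sqrt2$, is included in $\Gamma_{\parallel\parallel}$.

Point B has $V_{11}^2=0.2$ and $V_{11}V_{12}<0$, so that $\cos\phi=\sqrt7/4$. For $\tan\beta=5$ this corresponds to $M_2\simeq2.98$ TeV and $\mu\simeq2.88$ TeV. The channels $t\tilde\chi^0$ and $b\tilde\chi_2^+$ are then closed. The gluino is lighter than the neutralinos and has to decay to a gravitino or through R-parity violation.

| Masses and widths in GeV | A | B |
|---|---|---|
| $m_{\tilde g}$ | 2800 | 2815 |
| $m_{\tilde\chi_1^+}$ | 2750 | 2850 |
| $v$ | 0.515 | 0.364 |
| $\gamma_g$ | 1.299 | 0.787 |
| $\mathrm{Tr}\,\Gamma_{b\tilde\chi_1^+}$ | 0.609 | 0.363 |
| $\mathrm{Tr}\,\Gamma_{t\tilde\chi_1^0}$ | 0.215 | 0 |
| $\Gamma_{\parallel\parallel}$ | 2.123 | 1.635 |
| $\Gamma_{\perp\perp}$ | 1.299 | 0.302 |
| $\lvert\Gamma_{\parallel\perp}\rvert$ | 1.113 | 0.550 |
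| $\Delta m$ | 1.49 | 0.541 |
| $\lvert a_t\rvert$ | 25.8 | 9.4 |
| $\lvert\delta^{CP}\rvert$ | **0.37** | **0.51** |
| $BR$ | 0.21 | 0.23 |
| $\lvert\delta^{CP}\rvert\,BR$ | 0.079 | 0.115 |

Point B doubles the largest asymmetry of [2]. Its product $|\delta^{CP}|BR$ is almost six times the value 0.02 used in [1]. The excess lies entirely in events where exactly one member of the pair decays into bottom and chargino, since events with two such decays contribute equally to $P^+$ and $P^-$.

By (13), changing $|a_t|$ by a factor of two lowers the asymmetry by one fifth. The diagonal stop masses, however, must be tuned to agree within about a width. At fixed $a_t$ and fixed mass gaps, the widths and $\Delta m$ all scale as $1/m$, so the effect persists for heavier stops.

The table holds at leading order. The ratio $\gamma/(m-m_{\tilde g}-m_t)$, which controls the pole approximation, is 0.06 at A and 0.08 at B. The top width and QCD threshold corrections grow in importance as $v$ decreases. Corrections to the matrices $\Gamma_f$ will shift the table, but they leave (12), (20) and (21) intact, as these use only positivity.

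The two points illustrate the mechanism and have not been fitted to the Higgs mass, dipole moments or the relic density. Producing such heavy stops in sufficient numbers requires a collider beyond the LHC.

## 7 Conclusions

Squark mixing with complex parameters can generate a much larger rate asymmetry in $\tilde t\to b\tilde\chi^+$ than the one-loop studies indicate. Within the pole approximation we have determined how large. For two stops the allowed region in $\delta^{CP}$ and $BR$ is exactly (12), with $|\delta^{CP}|\le1/\sqrt2$ and $|\delta^{CP}|BR\le1/4$. The MSSM approaches these values for a mixed chargino, a stop splitting comparable to the widths, and a gluino channel just above threshold. For $n$ mixing states, the optimal limits are $|\delta^{CP}|\le\cos(\pi/2n)$ and $|\delta^{CP}|BR\le(n-1)/2n$, whatever the couplings and the number of decay channels.
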